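\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\newcommand{\HH}{\mathbb H}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\fN}{\mathfrak N}

\title{The Stiefel--Whitney classes of cusped hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every $n\ge3$, all the relations among the Stiefel--Whitney classes of non-compact hyperbolic $n$-manifolds of finite volume. We also build an orientable one of dimension five that has no spin$^c$ structure.
\end{abstract}

\maketitle

\section*{Introduction}

The Stiefel--Whitney classes of a hyperbolic manifold die in a finite cover, since by Deligne and Sullivan \cite{DS,S} some finite cover is stably parallelisable. They need not vanish on the manifold itself, and one would like to know which of them can be non-zero. In this paper manifolds are smooth and possibly non-orientable. Hyperbolic manifolds are connected, complete and of finite volume, and are called \emph{cusped} when they are not compact.

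There are closed orientable hyperbolic $n$-manifolds without spin structures for $n\ge4$ \cite{MRS}, without spin$^c$ structures for $n\ge5$ \cite{C}, and without spin$^h$ structures for $n\ge10$ \cite{BRR}. The last paper also gives closed examples with $w_1,\dots,w_{n-1}$ all non-zero. For cusped manifolds, the general method has been to realise a flat manifold as a cusp section. This costs a dimension, and yields the three statements above for $n\ge5$ \cite{LR}, $n\ge6$ \cite{RS} and $n\ge11$ \cite{BRR}, respectively. To our knowledge, the existence of a cusped orientable hyperbolic $5$-manifold without spin$^c$ structures has remained open. Nor can cusp sections detect anything in degree $n-1$, because flat manifolds bound \cite{HR}.

We give a complete answer to the general question for cusped manifolds. By a \emph{class} we mean a homogeneous polynomial $u\in\F[w_1,w_2,\dots]$, and $u(N)$ is its value on the tangent bundle of $N$.

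\begin{thm}\label{thm:main}
Let $n\ge3$, let $\cC$ be a commensurability class of cusped arithmetic hyperbolic $n$-manifolds, and let $u$ be a class of degree $k$. The following are equivalent:
\begin{enumerate}
\item $u(M)\ne0$ for some cusped hyperbolic $n$-manifold $M$;
\item $u(M)\ne0$ for some $M\in\cC$;
\item $k<n$, and $u(N)\ne0$ for some closed $n$-manifold $N$.
\end{enumerate}
\end{thm}

The classes that vanish on all closed $n$-manifolds were computed by Brown and Peterson \cite{BP}, so condition (3) is explicit. We do not obtain the full analogue of Theorem \ref{thm:main} for orientable manifolds, where our argument may lose one dimension (see Lemma \ref{lem:or}). It still settles the spin$^c$ problem. Let $\alpha(n)$ be the number of ones in the binary expansion of $n$.

\begin{cor}\label{cor}
Every $\cC$ as above contains:
\begin{enumerate}
\item a manifold that does not immerse in $\R^{2n-\alpha(n)-1}$;
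\item if $n\ge5$, an orientable manifold with $w_3\ne0$, hence without spin$^c$ structures;
\item if $n\ge9$, an orientable manifold with $w_5\ne0$, hence without spin$^h$ structures.
\end{enumerate}
\end{cor}

The first two items are optimal: compact $n$-manifolds immerse in $\R^{2n-\alpha(n)}$ \cite{Co}, and orientable $4$-manifolds are spin$^c$ \cite{TV}.

Bustamante, Reyes and Riolo \cite{BRR} obtain their closed examples by applying the strict hyperbolisation of Charney and Davis \cite{CD} to a flat manifold. The result maps to the flat manifold with degree one, so no cohomology is lost. We follow the same strategy, with two additions. First, if the lattice is not uniform, then the walls of the hyperbolising piece run into the cusps, and the cycles of the flat manifold no longer lift to compact cycles. We overcome this by coning off the cusps, and by using as walls the fixed sets of reflections in the coned-off space. Second, we prove that below the top degree flat manifolds satisfy only the Brown--Peterson relations.

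Covers of odd degree are injective on mod $2$ cohomology, by the transfer. The following elementary fact thus allows us to take all the manifolds above with arbitrarily long shortest closed geodesic.

\begin{thm}\label{thm:tower}
Every hyperbolic manifold has a tower of finite covers of odd degree whose systoles tend to infinity.
\end{thm}

Applied to the closed manifolds of \cite{MRS} and to the cusped ones of \cite{RR}, it gives such towers of orientable non-spin manifolds for all $n\ge4$. In particular, there is a tower of closed orientable hyperbolic manifolds, none stably parallelisable, with injectivity radius tending to infinity. This answers the question that follows Theorem C in \cite{BRR}.

Section \ref{sec:summary} reduces Theorem \ref{thm:main} and Corollary \ref{cor} to two statements. The one on flat manifolds is proved in Section \ref{sec:flat}, and the one on hyperbolic manifolds in Section \ref{sec:constr}, which ends with the proof of Theorem \ref{thm:tower}.

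\section{Summary}\label{sec:summary}

Let $D\cong(\Z/2)^n$ be generated by the coordinate reflections $r_1,\dots,r_n$ of $V=\R^n$. A closed flat manifold is \emph{of diagonal type} if it is $\R^n/\pi$ for a torsion-free subgroup $\pi<\Z^n\rtimes D$ of finite index. For a cusped manifold $M$, let $\widehat M$ be the compact space obtained by adding a \emph{cone point} at the end of each cusp. Degrees of maps are taken with coefficients twisted by the orientation, and up to sign.

\begin{thm}\label{thm:map}
Let $\cC$ be as in Theorem \ref{thm:main}, and let $F$ be a closed flat $n$-manifold of diagonal type. There are $M\in\cC$, whose cusp sections are tori, and a map $g\colon\widehat M\to F$ of degree one such that:
\begin{enumerate}
\item $TM$ is stably isomorphic to $g^*TF|_M$;
\item $g^*\colon H^k(F;A)\to H^k(M;A)$ is injective for every $k<n$ and every abelian group $A$.
\end{enumerate}
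\end{thm}

In particular, $M$ is orientable if $F$ is, and it inherits the non-zero Stiefel--Whitney and integral Pontryagin classes of $F$ of degree less than $n$.

The \emph{real Bott manifolds} are those obtained from a point by repeatedly replacing $Y$ with the projective bundle $\PP(L\oplus\R)$, where $L$ is a real line bundle on $Y$. They are flat of diagonal type. Indeed, if $Y=\R^m/\pi$ and $L$ is given by $\chi\colon\pi\to\{\pm1\}$, then $\PP(L\oplus\R)$ is the quotient of $\R^m\times\R$ by the maps $(y,t)\mapsto(\gamma y,\chi(\gamma)t+j)$, with $\gamma\in\pi$ and $j\in\Z$.

\begin{thm}\label{thm:bott}
If a class of degree $k<n$ is non-zero on some closed $n$-manifold, then it is non-zero on some real Bott $n$-manifold.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorems \ref{thm:map} and \ref{thm:bott} give (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is trivial. A cusped manifold has no cohomology in degrees $k\ge n$. It is also the interior of a compact manifold, and so an open subset of its double. This gives (1)$\Rightarrow$(3).
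\end{proof}

\begin{lemma}\label{lem:or}
Let $u$ have degree $k\le n-2$, and suppose that $u(TN\oplus\det TN)\ne0$ for some closed $(n-1)$-manifold $N$. Then $u(M)\ne0$ for some orientable $M\in\cC$.
\end{lemma}

\begin{proof}
Since $w(TN\oplus\det TN)=w(N)(1+w_1(N))$, the expression in the statement is itself a class of degree $k$. By Theorem \ref{thm:bott}, we may assume that $N$ is real Bott. The projection $p\colon F=\PP(\det TN\oplus\R)\to N$ has a section, so $p^*$ is injective. Moreover $TF\cong p^*(TN\oplus\det TN)$. Thus $F$ is orientable with $u(F)\ne0$, and Theorem \ref{thm:map} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Write $n$ as a sum of distinct powers $2^i$. The dual class $\bar w_{n-\alpha(n)}$ is non-zero on the product of the $\RP^{2^i}$, so (1) follows from Theorem \ref{thm:main}.

Let $a,b,c$ be the generators of the cohomology of the factors of $\RP^2\times\RP^2\times\RP^4$. We have
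\begin{align*}
w_3+w_1w_2&=a^2b+ab^2\ne0&&\text{on }\RP^2\times\RP^2,\\
w_5+w_1w_4&=(a^2b+ab^2)c^2\ne0&&\text{on }\RP^2\times\RP^2\times\RP^4.
\end{align*}
Multiplying by a torus and applying Lemma \ref{lem:or}, we get orientable manifolds with $w_3\ne0$ for $n\ge5$, and with $w_5\ne0$ for $n\ge9$. These two classes are the reductions of the integral classes $W_3$ and $W_5$, which vanish on spin$^c$ and on spin$^h$ manifolds, respectively \cite{AM}.
\end{proof}

To prove Theorem \ref{thm:map}, we find $M'\in\cC$ with an isometric action of $D$ and an equivariant map $\varphi\colon\widehat{M'}\to\R^n/\Z^n$ of degree one. The $i$-th coordinate of $\varphi$ is dual to a wall $Y_i$ fixed by $r_i$. The degree is one because the $n$ walls meet in a single point. Each wall is a union of totally geodesic hypersurfaces joined at cone points, and they cancel homologically in every cusp. The manifold $M$ is then the pull-back of $F$ along $\varphi$.

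\section{The flat manifolds}\label{sec:flat}

We prove here Theorem \ref{thm:bott}. Cohomology has coefficients in $\F$, and closed manifolds may be disconnected. We use Thom's results on the unoriented cobordism ring $\fN_*$ \cite{T}. Its spectrum $MO$ is a wedge of suspensions of the Eilenberg--MacLane spectrum of $\F$. The ring is polynomial, with one generator in each degree $d$ such that $d+1$ is not a power of $2$. Any element of degree $d$ with $s_d\ne0$ can serve as that generator, where $s_d$ is the characteristic number given by the $d$-th power sum.

A \emph{marking} of a closed manifold $N$ is a finite sequence $t=(t_1,t_2,\dots)$ in $H^1(N)$. A \emph{number} of degree $n$ is a homogeneous polynomial $P$ of degree $n$ in the $w_i$ and the $t_i$. On a marked $n$-manifold it has a value $P[N,t]\in\F$. The first lemma is a form of the argument of Brown and Peterson \cite{BP}.

\begin{lemma}\label{lem:marks}
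Let $u$ be a class of degree $k=n-j$, with $j\ge1$. If the number $u\,t_1\cdots t_j$ vanishes on all marked closed $n$-manifolds, then $u$ vanishes on all closed $n$-manifolds.
\end{lemma}

\begin{proof}
For a space $X$, consider the map $\fN_n(X)\to H_j(X)$ sending $(N,f)$ to $f_*(u(N)\cap[N])$. It is induced by a map of spectra from $MO$ to a suspended Eilenberg--MacLane spectrum. By Thom's splitting, $\fN_n(X)$ is naturally a sum of groups $H_{n-d_\nu}(X)$. On the $\nu$-th summand, our map is dual to a Steenrod operation $\theta_\nu\colon H^j(X)\to H^{n-d_\nu}(X)$ that does not depend on $X$.

For $X=(\RP^\infty)^j$, the hypothesis says that $\theta_\nu(t_1\cdots t_j)=0$ for all $\nu$. An operation that kills $t_1\cdots t_j$ kills every cohomology class of degree $j$ \cite{Se}. Our map is therefore zero for every $X$. Taking $X=N$ and $f=\mathrm{id}$, we get $u(N)=0$ by Poincar\'e duality.
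\end{proof}

Let $Y$ be a closed manifold, and let $L_a,L_b$ be the line bundles with first Stiefel--Whitney classes $a,b\in H^1(Y)$. Put $B=\PP(L_a\oplus L_b)\cong\PP(L_{a+b}\oplus\R)$, and let $x\in H^1(B)$ be the class of the tautological bundle. Then
\[
(x+a)(x+b)=0,\qquad w(B)=w(Y)(1+x+a)(1+x+b).
\]
Integration along the fibre sends a polynomial $f(x)$ to the divided difference $(f(a)+f(b))/(a+b)$. Let $Z(Y,a,b)\subset B$ be a closed hypersurface dual to $x$. Its total Stiefel--Whitney class is the restriction of $w(B)/(1+x)$. Hence each of its Stiefel--Whitney numbers is the value of a fixed number on the marked manifold $(Y,(a,b))$. Note that we can take $Z(Y,0,0)=Y$.

\begin{lemma}\label{lem:span}
The elements $[Z(Y,a,b)]+[Y]$ span $\fN_m$ for every $m\ge1$.
\end{lemma}

\begin{proof}
They span an ideal of $\fN_*$, because we can multiply $Y$ by any closed manifold. If $Y$ has dimension $d\ge1$, then
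\begin{align*}
s_d[Z(Y,a,b)]&=\big\langle x\big(s_d(Y)+(x+a)^d+(x+b)^d+x^d\big),[B]\big\rangle\\
&=s_d[Y]+\Big\langle\frac{(a+b)^{d+1}+a^{d+1}+b^{d+1}}{a+b},[Y]\Big\rangle .
\end{align*}
When $d+1$ is not a power of $2$, the last fraction is a non-zero polynomial. Choose a monomial $a^ib^{d-i}$ that appears in it, and take $Y=\RP^i\times\RP^{d-i}$. This shows that the ideal contains a system of polynomial generators of $\fN_*$.
\end{proof}

\begin{prop}\label{prop:bott}
If a number $P$ of degree $n$ vanishes on all marked real Bott $n$-manifolds, then $P[N,t]=P[N,0]$ for every marked closed $n$-manifold $(N,t)$.
\end{prop}

\begin{proof}
We argue by induction on $n$, the case $n=0$ being trivial. Let $m=n-1\ge0$. It suffices to show that $P[N,t]$ does not change when one of the marks, say $t_1$, is replaced by $0$.

The number $P-P|_{t_1=0}$ is divisible by $t_1$, and vanishes on marked real Bott manifolds. If $Z\subset N$ is a hypersurface dual to $t_1$, then $w(N)|_Z=w(Z)(1+t_1|_Z)$. So there is a number $P'$ of degree $m$ such that, for every $(N,t)$,
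\[
(P-P|_{t_1=0})[N,t]=P'[Z,t|_Z].
\]
The right-hand side vanishes when $N$ is real Bott. We show that $P'$ vanishes on all marked closed $m$-manifolds.

Let $(Y,t)$ be a marked real Bott $m$-manifold. The section $\PP(\R)\subset\PP(L_{t_1}\oplus\R)$ is a copy of $Y$ with normal bundle $L_{t_1}$. Mark the total space with the class dual to this section, followed by the pull-backs of $t_2,t_3,\dots$ We deduce that $P'[Y,t]=0$. If $m=0$, we are done. Otherwise, by induction, the value of $P'$ on a closed $m$-manifold does not depend on the marking. Thus $P'$ is a linear form $\lambda\colon\fN_m\to\F$, which vanishes on every closed hypersurface of a real Bott $n$-manifold.

Now $\lambda[Z(Y,a,b)]$ is the value on $(Y,(a,b))$ of a number of degree $m$, and it vanishes when $Y$ is real Bott. By induction again,
\[
\lambda[Z(Y,a,b)]=\lambda[Z(Y,0,0)]=\lambda[Y]
\]
for every closed $m$-manifold $Y$ and all $a,b$. Hence $\lambda=0$ by Lemma \ref{lem:span}.
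\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bott}]
Let $u$ be the class, and set $P=u\,t_1\cdots t_{n-k}$. By Lemma \ref{lem:marks}, there is $(N,t)$ with $P[N,t]\ne0=P[N,0]$. By Proposition \ref{prop:bott}, $P$ is non-zero on some marked real Bott manifold, and so is $u$.
\end{proof}

\section{The construction}\label{sec:constr}

We now prove Theorem \ref{thm:map}. We start from a manifold $M_0\in\cC$ on which $D$ acts by reflections. We cone off the cusps of a finite cover, and study the fixed sets of the reflections in the universal cover $X$ of the resulting space. A separability argument then gives the map $\varphi$, from which we obtain $M$.

\subsection{The manifold $M_0$ and its mirrors}

Non-uniform arithmetic lattices come from isotropic rational quadratic forms (see \cite{LM}). So there is a form
\[
q=-a_0x_0^2+a_1x_1^2+\dots+a_nx_n^2,\qquad a_i\in\Z_{>0},
\]
such that $\cC$ is the commensurability class of $\HH^n/O$. Here $\HH^n$ is the upper sheet of $\{q=-1\}$, and $O$ is the group of integral automorphisms of $q$ that preserve it. We view $D$ as the subgroup of $O$ that changes the signs of $x_1,\dots,x_n$. It fixes a unique point $o\in\HH^n$, and we also write $o$ for its image in any quotient.

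\begin{lemma}\label{lem:mirrors}
There is a torsion-free subgroup $G<O$ of finite index, normalised by $D$, such that the cusp sections of $M_0=\HH^n/G$ are tori and:
\begin{enumerate}
\item the fixed set $W_i$ of $r_i$ in $M_0$ is the image of the mirrors of the reflections that lie in $Gr_i$;
\item there is a smooth $D$-equivariant map $f=(f_1,\dots,f_n)\colon M_0\to V$ such that $0$ is a regular value of $f_i$ and $f_i^{-1}(0)=W_i$;
\item for some $s$, there is a $D$-equivariant isomorphism $TM_0\oplus\R^s\cong M_0\times(V\oplus\R^s)$, where $D$ acts trivially on $\R^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a torsion-free normal subgroup $G_0<O$ of finite index such that $\HH^n/G_0$ has toric cusps and is stably parallelisable \cite{DS,S}. Say that the reflections in $G_0r_i$, and their mirrors, have \emph{type} $i$. The stabiliser in $G_0D$ of a point of $\HH^n$ injects into $D$. So distinct mirrors of the same type are disjoint, and mirrors that meet are orthogonal.

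The mirrors of type $i$ form a locally finite $G_0D$-invariant family. On their complement there is a locally constant function $\sigma_i$ with values $\pm1$ that changes sign across each of them. It is unique up to sign, so $G_0D$ acts on it through a character $\varepsilon_i$. A reflection of type $j$ has $\varepsilon_i=-1$ if and only if $i=j$.

Let $G$ be the intersection of $G_0$ with the kernels of all the $\varepsilon_i$. Every reflection of type $i$ lies in $Gr_i$. Moreover $\sigma_i$ descends to $M_0$, where $r_i$ reverses it. This proves (1). For (2), take a smooth function that has the sign of $\sigma_i$ and vanishes transversally on $W_i$, and average it over $D$ with the signs $\varepsilon_i$.

The argument for (3) is standard; compare \cite{CD,BRR}. The stabiliser in $D$ of $x\in M_0$ is generated by the $r_i$ with $f_i(x)=0$. These $f_i$, together with some invariant functions $z$, are local coordinates at $x$. The charts $(f_i^2,z)$ make $Q=M_0/D$ a smooth manifold with corners, on which the functions $h_i=f_i^2$ are smooth. Let $p\colon M_0\to Q$ be the projection. The map $(p,f)$ embeds $M_0$ in $Q\times V$ as the regular zero set of the $n$ invariant functions $v_i^2-h_i$. We get an exact sequence of $D$-bundles
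\[
0\to TM_0\to p^*TQ\oplus V\to\R^n\to0 .
\]
The interior of $Q$ is diffeomorphic to the open set $\{f_1,\dots,f_n>0\}$ of $M_0$. Hence $TQ$ is stably trivial, and (3) follows.
\end{proof}

\subsection{The filling $X$}

Fix a $GD$-invariant family of disjoint horoballs, one at each parabolic point. The stabiliser $U\cong\Z^{n-1}$ in $G$ of such a point is a \emph{cusp group}. For $\ell\ge1$, let $U^\ell$ be the subgroup of $\ell$-th powers in $U$. Let $K$ be generated by all the groups $U^\ell$. It is a normal subgroup of $GD$. We use the following results.

\begin{itemize}
\item[(a)] The group $G$ is virtually compact special \cite{BHW,W}; see \cite[Theorem 7.4]{PS}.
\item[(b)] If a virtually compact special group is hyperbolic relative to some subgroups, then these have finite-index subgroups with the following property. Every Dehn filling whose kernels have finite index in them is hyperbolic and virtually compact special \cite[Theorem 2]{E}; see also \cite[Chapter 15]{W}.
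\item[(c)] For all large $\ell$, we have $K\cap U=U^\ell$ for every cusp group $U$ \cite[Theorem 1.1]{O}.
\item[(d)] Suppose that a hyperbolic manifold $M$ has disjoint cusp neighbourhoods bounded by flat tori whose closed geodesics are all longer than $2\pi$. Then $\widehat M$ has a locally CAT(0) metric, and in particular is aspherical \cite{MS}, \cite[Theorem 2.7]{FM}.
\end{itemize}

Choose $\ell$ large and sufficiently divisible. Then $G/K$ is hyperbolic and virtually compact special. Let $\Delta<G/K$ be a compact special, hence torsion-free, subgroup of finite index. After intersecting it with its conjugates under $D$, we may assume that it is $D$-invariant. Let $\Gamma<G$ be its preimage, and set $M_1=\HH^n/\Gamma$.

Since $\Delta$ is torsion-free, (c) gives $\Gamma\cap U=U^\ell$ for every cusp group $U$. So $\pi_1(\widehat{M_1})=\Delta$, and $\widehat{M_1}$ is aspherical by (d). Its universal cover $X$ is contractible, and is obtained from $\HH^n/K$ by adding a cone point at the end of each cusp. The group $\Delta\rtimes D$ acts on $X$ properly and cocompactly, and $\Delta$ acts freely. We fix an invariant triangulation of $X$, and the associated path metric $d$.

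\subsection{The walls $X_i$}

For $\varnothing\ne I\subset\{1,\dots,n\}$, let $X_I\subset X$ be the common fixed set of the $r_i$ with $i\in I$, and let $C_I<\Delta$ be their centraliser. We write $X_i$ and $C_i$ when $I=\{i\}$. Away from the cone points, $X_i$ is a union of components of the preimage of $W_i$. It is thus a properly embedded hypersurface of $\HH^n/K$.

\begin{lemma}\label{lem:walls}
The following hold.
\begin{enumerate}
\item $X_1\cap\dots\cap X_n=\{o\}$.
\item The group $C_I$ is quasiconvex in $\Delta$, and acts cocompactly on $X_I$.
\item There is a locally constant function $\tau_i\colon X\setminus X_i\to\{\pm1\}$, unique up to sign, that changes sign across $X_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Smith theory, the fixed set of the $2$-group $D$ in the contractible complex $X$ is connected. It contains $o$ as an isolated point.

(2) Centralisers of finite subsets of hyperbolic groups are quasiconvex \cite[III.$\Gamma$.4.14]{BH}. Let $R\subset X$ be compact with $\Delta R=X$. If $\gamma R$ meets $X_I$, then each element of the tuple $(\gamma^{-1}r_i\gamma)_{i\in I}$ fixes a point of $R$. By properness there are finitely many such tuples, and the tuple determines the coset $C_I\gamma$. This gives cocompactness.

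(3) The hypersurface $X_i$ is dual to an element of $H^1(\HH^n/K;\F)=\mathrm{Hom}(K,\F)$, and we must show that this element is zero. As $K$ is generated by the groups $U^\ell$, it suffices to check this in every cusp of $\HH^n/K$.

Suppose that $X_i$ enters the cusp with group $U^\ell$. Then some $\rho\in Kr_i$ fixes a point of the corresponding horoball. By Lemma \ref{lem:mirrors}(1), and since $G$ acts freely, $\rho$ is a reflection. It preserves the horoball, and acts on the horosphere $E$ as a Euclidean reflection. The action of $r_i$ on both tori $E/U$ and $E/U^\ell$ is induced by $\rho$. A homothety of $E$ of ratio $\ell$, centred on the mirror of $\rho$, commutes with $\rho$ and conjugates $U$ to $U^\ell$. It therefore identifies the pairs
\[
\big(E/U,\ W_i\cap E/U\big)\quad\text{and}\quad\big(E/U^\ell,\ X_i\cap E/U^\ell\big).
\]
In the first pair, the hypersurface is null-homologous mod $2$, because $f_i$ changes sign across it. So the same holds in the second.

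We get $\tau_i$ on the complement of $X_i$ in $\HH^n/K$. It is unique up to sign because $\HH^n/K$ is connected. It is constant on every cusp whose cone point is not in $X_i$, so it extends to $X\setminus X_i$.
\end{proof}

We normalise $\tau_i$ so that near $o$ it is the sign of $x_i$. The group $C_iD$ preserves $X_i$, and so acts on $\tau_i$ by signs. Looking near $o$, we see that $r_j$ reverses $\tau_i$ if and only if $j=i$. Let $C_i^+<C_i$ be the subgroup that preserves $\tau_i$, and put $C_I^+=\bigcap_{i\in I}C_i^+$. This subgroup of $C_I$ has finite index and is normalised by $D$.

\subsection{The map $\varphi$}

We need two separability properties of the hyperbolic compact special group $\Delta$.

\begin{itemize}
\item[(e)] Quasiconvex subgroups are separable \cite{HW}. Consequently, if $A$ and $B$ are quasiconvex, every double coset $A\gamma B$ is closed in the profinite topology \cite[Theorem 1.1]{Mi}.
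\item[(f)] Let a finite group act on $\Delta$ by automorphisms. Let $\mathcal Q$ be a finite invariant collection of quasiconvex subgroups, and let $\Delta_0<\Delta$ have finite index. Then there is an invariant normal subgroup $\Delta'<\Delta$ of finite index, contained in $\Delta_0$, such that
\[
\Delta'\cap AB\subset(\Delta'\cap A)(\Delta'\cap B)
\]
for all $A,B\in\mathcal Q$ \cite[Theorem E]{BRR}.
\end{itemize}

The use of such a condition on double cosets to control the intersections of walls goes back to \cite[Section 6]{CD}.

\begin{lemma}\label{lem:sep}
There is a $D$-invariant subgroup $\Delta'<\Delta$ of finite index such that:
\begin{enumerate}
\item if $\gamma\in\Delta'$ and $\gamma X_j$ meets $X_j$, then $\gamma\in C_j^+$;
\item the images $Y_1,\dots,Y_n$ of $X_1,\dots,X_n$ in $X/\Delta'$ have $o$ as their only common point.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $I$ and $j$, let $S_{I,j}$ be the set of $\gamma\in\Delta$ such that $X_I\cap\gamma X_j\ne\varnothing$. By properness and Lemma \ref{lem:walls}(2), it is a finite union of double cosets $C_I^+\gamma C_j^+$. By (e), some subgroup $\Delta_0$ of finite index misses all those that do not contain the identity. Apply (f) to the action of $D$, the subgroups $C_I^+$, and $\Delta_0$. We obtain $\Delta'$ such that, for all $I$ and $j$,
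\[
\Delta'\cap S_{I,j}\subset(\Delta'\cap C_I^+)(\Delta'\cap C_j^+).
\]
The case $I=\{j\}$ is (1).

Let $Y_I$ be the image of $X_I$. A point of $Y_I\cap Y_j$ lifts to some $x\in X_I\cap\gamma X_j$, with $\gamma\in\Delta'$. Write $\gamma=ab$, with $a\in\Delta'\cap C_I^+$ and $b\in C_j^+$. Then $a^{-1}x\in X_I\cap X_j=X_{I\cup\{j\}}$. So $Y_I\cap Y_j=Y_{I\cup\{j\}}$, and (2) follows by induction from Lemma \ref{lem:walls}(1).
\end{proof}

The space $X/\Delta'$ is $\widehat{M'}$ for a finite cover $M'$ of $M_1$. The group $D$ acts on $M'$, and the covering $M'\to M_0$ is equivariant. Let $T=\R^n/\Z^n$, with the action of $D$ by sign changes.

\begin{prop}\label{prop:phi}
There is a continuous $D$-equivariant map $\varphi\colon\widehat{M'}\to T$ such that $\varphi^{-1}(0)=\{o\}$ and the local degree at $o$ is $\pm1$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:sep}(1) and cocompactness, there is $\delta>0$ such that distinct $\Delta'$-translates of $X_j$ are more than $2\delta$ apart, for every $j$. Define $\varphi_j\colon X\to\R/\Z$ by
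\[
\varphi_j(\gamma x)=\tau_j(x)\,\frac{d(x,X_j)}{2\delta}\qquad\text{if }\gamma\in\Delta'\text{ and }d(x,X_j)\le\delta,
\]
where the value is $0$ for $x\in X_j$, and by $\varphi_j=1/2$ elsewhere. This is well defined, since the stabiliser of $X_j$ in $\Delta'$ preserves $\tau_j$. It is continuous and $\Delta'$-invariant, and it vanishes exactly on the translates of $X_j$. Moreover $\varphi_j\circ r_j=-\varphi_j$, and $\varphi_j\circ r_i=\varphi_j$ for $i\ne j$.

Thus $\varphi=(\varphi_1,\dots,\varphi_n)$ descends to an equivariant map on $\widehat{M'}$, and $\varphi^{-1}(0)=\{o\}$ by Lemma \ref{lem:sep}(2). Near $o$, each $\varphi_j$ has the sign of $x_j$. The linear homotopy from $\varphi$ to the chart $(x_1,\dots,x_n)$ therefore vanishes only at $o$.
\end{proof}

\subsection{The manifold $M$}

Let $F=\R^n/\pi$ with $\pi<\Z^n\rtimes D$, and put $T'=\R^n/(\pi\cap\Z^n)$. The group $H=\pi/(\pi\cap\Z^n)$ is a subgroup of $D$, and acts freely on $T'$ with quotient $F$. The covering $c\colon T'\to T$ is $H$-equivariant. Consider the fibre product
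\[
\widehat{M''}=\{(x,y)\in\widehat{M'}\times T'\ :\ \varphi(x)=c(y)\}.
\]
It is a finite cover of $\widehat{M'}$. We call $M''$ the preimage of $M'$.

For every $y\in c^{-1}(0)$, the only point of $\widehat{M''}$ over $y$ is $(o,y)$, and the projection to $T'$ has local degree $\pm1$ there. So the component containing $(o,y)$ has degree $\pm1$ over $T'$. It is then onto, and contains all the points $(o,y')$ with $y'\in c^{-1}(0)$. Every component contains one of these points, so $\widehat{M''}$ is connected. So is $M''$, as the links of the cone points are connected.

The diagonal action of $H$ on $\widehat{M''}$ is free, because it is free on $T'$, and it is isometric on $M''$. We define
\[
M=M''/H,
\]
and let $g\colon\widehat M\to F$ be induced by the projection to $T'$. Then $M\in\cC$. Its cusp sections are tori, since $H$ permutes the cone points freely. The image of $0$ in $F$ has a single preimage under $g$, of local degree $\pm1$.

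The covering $M''\to M_0$ is $H$-equivariant. Hence Lemma \ref{lem:mirrors}(3) gives an $H$-equivariant isomorphism $TM''\oplus\R^s\cong M''\times(V\oplus\R^s)$. The tangent bundle of $T'$ is $T'\times V$, equivariantly. Dividing by $H$, we get
\[
TM\oplus\R^s\cong g^*TF|_M\oplus\R^s .
\]
In particular, $g$ respects the orientation characters, and has degree one.

It remains to prove injectivity. Let $\overline M$ be the compact manifold obtained by truncating the cusps, so that $\widehat M$ is $\overline M$ with each boundary component collapsed to a point. We regard $g$ as a map of pairs $(\overline M,\partial\overline M)\to(F,\Sigma)$, where $\Sigma$ is a finite set. Let $A^w$ denote $A$ twisted by the orientation character. For $\beta\in H^k(F;A)$, we have
\[
g_*\big(g^*\beta\cap[\overline M]\big)=\pm\,\beta\cap[F]\quad\text{in }H_{n-k}(F,\Sigma;A^w).
\]
If $k<n$, the map $H_{n-k}(F;A^w)\to H_{n-k}(F,\Sigma;A^w)$ is injective, because $\Sigma$ is finite. So $g^*\beta=0$ implies $\beta\cap[F]=0$, and $\beta=0$ by Poincar\'e duality. This completes the proof of Theorem \ref{thm:map}.

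\subsection{The towers}

We conclude with the proof of Theorem \ref{thm:tower}. Let $\HH^n/\Lambda$ be a hyperbolic manifold. Then $\Lambda<\mathrm{GL}_{n+1}(\mathcal O)$ for a finitely generated ring $\mathcal O\subset\R$ containing $1/2$. Let $\mathfrak m\subset\mathcal O$ be a maximal ideal. Its residue field is finite, of odd characteristic $p$.

Let $\overline\Lambda_i$ be the image of $\Lambda$ modulo $\mathfrak m^i$. The kernel of $\overline\Lambda_{i+1}\to\overline\Lambda_i$ is a $p$-group. So we can choose Sylow $2$-subgroups $S_i<\overline\Lambda_i$ such that $S_{i+1}$ maps isomorphically onto $S_i$. Let $e$ be their common order. Their preimages $\Lambda_i<\Lambda$ are nested and have odd index.

If a conjugate of $\gamma\in\Lambda$ lies in $\Lambda_i$, then $\gamma^e\equiv1$ modulo $\mathfrak m^i$. For $\gamma\ne1$ this fails when $i$ is large, because $\gamma$ has infinite order and $\bigcap_i\mathfrak m^i=0$. Only finitely many conjugacy classes of loxodromic elements of $\Lambda$ have translation length below a given bound. Hence the systole of $\HH^n/\Lambda_i$ tends to infinity.

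\begin{thebibliography}{BHW}

\bibitem[AM]{AM} M. Albanese, A. Milivojevi\'c, \emph{Spin$^h$ and further generalisations of spin}, J. Geom. Phys. 164 (2021).

\bibitem[BHW]{BHW} N. Bergeron, F. Haglund, D. T. Wise, \emph{Hyperplane sections in arithmetic hyperbolic manifolds}, J. Lond. Math. Soc. 83 (2011).

\bibitem[BH]{BH} M. R. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BP]{BP} E. H. Brown, F. P. Peterson, \emph{Relations among characteristic classes I}, Topology 3 (1964).

\bibitem[BRR]{BRR} M. Bustamante, E. Reyes, S. Riolo, \emph{Stably tangential strict hyperbolization}, arXiv:2604.05956.

\bibitem[CD]{CD} R. Charney, M. W. Davis, \emph{Strict hyperbolization}, Topology 34 (1995).

\bibitem[C]{C} J. G. Chen, \emph{Closed hyperbolic manifolds without spin$^c$ structures}, arXiv:2501.07796.

\bibitem[Co]{Co} R. L. Cohen, \emph{The immersion conjecture for differentiable manifolds}, Ann. of Math. 122 (1985).

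\bibitem[DS]{DS} P. Deligne, D. Sullivan, \emph{Fibr\'es vectoriels complexes \`a groupe structural discret}, C. R. Acad. Sci. Paris 281 (1975).

\bibitem[E]{E} E. Einstein, \emph{Hierarchies for relatively hyperbolic virtually special groups}, arXiv:1903.12284.

\bibitem[FM]{FM} K. Fujiwara, J. F. Manning, \emph{CAT(0) and CAT($-1$) fillings of hyperbolic manifolds}, J. Differential Geom. 85 (2010).

\bibitem[HW]{HW} F. Haglund, D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008).

\bibitem[HR]{HR} G. C. Hamrick, D. C. Royster, \emph{Flat Riemannian manifolds are boundaries}, Invent. Math. 66 (1982).

\bibitem[LM]{LM} J.-S. Li, J. J. Millson, \emph{On the first Betti number of a hyperbolic manifold with an arithmetic fundamental group}, Duke Math. J. 71 (1993).

\bibitem[LR]{LR} D. D. Long, A. W. Reid, \emph{Virtually spinning hyperbolic manifolds}, Proc. Edinb. Math. Soc. 63 (2020).

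\bibitem[MRS]{MRS} B. Martelli, S. Riolo, L. Slavich, \emph{Compact hyperbolic manifolds without spin structures}, Geom. Topol. 24 (2020).

\bibitem[Mi]{Mi} A. Minasyan, \emph{Separable subsets of GFERF negatively curved groups}, J. Algebra 304 (2006).

\bibitem[MS]{MS} L. Mosher, M. Sageev, \emph{Nonmanifold hyperbolic groups of high cohomological dimension}, preprint, 1997.

\bibitem[O]{O} D. Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. 167 (2007).

\bibitem[PS]{PS} N. Petrosyan, B. Sun, \emph{$L^2$-Betti numbers of Dehn fillings}, arXiv:2412.16090.

\bibitem[RS]{RS} A. W. Reid, C. Sell, \emph{Hyperbolic manifolds without spin$^{\mathbb C}$ structures and non-vanishing higher order Stiefel--Whitney classes}, arXiv:2302.08060.

\bibitem[RR]{RR} S. Riolo, E. Rizzi, \emph{A cusped hyperbolic 4-manifold without spin structures}, arXiv:2510.12657.

\bibitem[Se]{Se} J.-P. Serre, \emph{Cohomologie modulo 2 des complexes d'Eilenberg--MacLane}, Comment. Math. Helv. 27 (1953).

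\bibitem[S]{S} D. Sullivan, \emph{Hyperbolic geometry and homeomorphisms}, in Geometric topology (Athens, Ga., 1977), Academic Press, 1979.

\bibitem[TV]{TV} P. Teichner, E. Vogt, \emph{All 4-manifolds have spin$^c$ structures}, unpublished note.

\bibitem[T]{T} R. Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. 28 (1954).

\bibitem[W]{W} D. T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton University Press, 2021.

\end{thebibliography}

\end{document}
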